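# Optimal ground-state cooling with half-excited Dicke states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a thermally damped mechanical resonator can be cooled by $N$ two-level systems, each coupled to it with strength $g$. Critical coupling to a dark entangled state gives the phonon number $\Gamma/(g\sqrt N)$, where $\Gamma$ is the heating rate. We prove that the steady-state minimum, over all interactions and reservoirs acting on the two-level systems, is asymptotically $\frac{6\pi}{5\sqrt5}\,\Gamma/(gN)$. The lower bound follows from a sharp inequality that holds at every temperature and for every finite-dimensional absorber. It is attained by absorbing phonons on a transition between half-excited Dicke states. A strong two-body interaction with frequency-resolved collective decay comes within 19% of the optimum. The $1/N$ law requires an entanglement depth proportional to $N$, and it survives independent decay of the two-level systems at any fixed rate.

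## I. Introduction

The quantum behavior of a mechanical resonator becomes accessible once its mean phonon number $n=\langle a^\dagger a\rangle$ is below one [1,2]. A resonator with damping rate $\kappa$, in a bath with occupation $n_{th}$, gains phonons at the rate $\Gamma=\kappa n_{th}$. Its steady state is set by how quickly a cooling device removes them.

The standard device is a driven optical cavity [2]. Another is a dissipative two-level system, or atom, that exchanges excitations directly with the resonator [3,4]. Because the coupling $g$ of one atom is small, it is natural to use several. Xia and Evers showed that subradiant states of two qubits assist cooling [5]. Cortes, Otten and Gray [6] found that cooling is best at *critical coupling*, where the decay rate is twice the coupling. They proposed reaching this condition with a dark entangled state of $N$ atoms. The collective coupling is then $g\sqrt N$, which gives $n\simeq\Gamma/(g\sqrt N)$. Recent schemes for the collective cooling of ion crystals also pump the spins to a polarized state, and so share this coupling [7,8].

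Less is known about the limits that apply to all schemes. Wang, Vinjanampathy, Strauch and Jacobs conjectured the best instantaneous cooling under a bounded interaction, and argued that no steady state reaches it [9]. Jacobs listed the dependence of optimal state preparation on the number of auxiliary systems as an open problem [10]. The general control bound of Ref. [11] is quadratic in the ratio of noise to control strength, whereas known schemes achieve a linear dependence. Limits for a classical particle under bounded controls have appeared recently [12].

Here we solve the steady-state problem for a resonator coupled to $N$ atoms. Optimized over all atomic Hamiltonians and dissipators, the phonon number satisfies

$$
n_{\min}=\left(\frac{6\pi}{5\sqrt5}+o(1)\right)\frac{\Gamma}{gN},\qquad N\to\infty .
$$

This improves on Ref. [6] by a factor of about $0.59\sqrt N$, and neither the exponent nor the constant can be improved further.

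Two earlier ideas enter the proof. The first is superabsorption, in which interactions isolate a strong transition in the middle of the Dicke ladder [13,14]. This and related superradiant effects are known to enhance the power of thermal machines [15,16]. The second is the time-energy relation of Gislason, Sabelli and Wood [17]. It states that a state of a closed system with energy spread $\Delta E$ has a time-integrated survival probability of at least $3\pi/(5\sqrt5\,\Delta E)$, with equality for a parabolic energy distribution. We extend this relation to the steady state of an open, nonlinear system at finite temperature, and we construct atomic dynamics that saturate it.

Section II treats one transition without a mean-field approximation. Section III gives the limit for an arbitrary absorber, and Sec. IV applies it to $N$ atoms. Section V discusses entanglement, local decay and pulsed operation. The proofs are in the appendices.

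## II. Cooling with a single transition

We begin with one resonant transition $\sigma=|0\rangle\langle1|$ with coupling $G$. Setting $\hbar=1$,

$$
H=\omega_m(a^\dagger a+\sigma^\dagger\sigma)+G(a^\dagger\sigma+a\sigma^\dagger),\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\gamma\mathcal D[\sigma]\rho+\gamma_d\mathcal D[|0\rangle\langle0|]\rho+\Gamma_+\mathcal D[a]\rho+\Gamma\mathcal D[a^\dagger]\rho .\tag{2}
$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$ and $\Gamma_+=\kappa(n_{th}+1)$, while $\gamma$ and $\gamma_d$ are the decay and dephasing rates. We assume $\kappa,n_{th}>0$ throughout. We describe any steady state by an effective cooling rate $\Gamma_c$, defined through

$$
n=\frac{\Gamma}{\kappa+\Gamma_c}.\tag{3}
$$

*Phonon number.* The exact moment equations give (Appendix A)

$$
\frac{1-4\Gamma/\gamma}{\tau+2\Gamma/\gamma^2}\le\Gamma_c\le\frac1\tau,\qquad \tau=\frac1\gamma+\frac{\gamma+\gamma_d+\kappa}{4G^2}.\tag{4}
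$$

*Critical coupling.* The time $\tau$ is smallest at $\gamma=2G$. For $\gamma_d=0$ and $\Gamma_+\ll G$, both sides of Eq. (4) then equal $G[1+O(\Gamma_+/G)]$. This recovers the critical coupling result of Ref. [6], with the error control needed below.

## III. Cooling with an arbitrary absorber

We now replace the transition by any finite-dimensional system:

$$
H=\omega_m a^\dagger a+a^\dagger L+aL^\dagger+H_A,\tag{5}
$$

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_\mu\mathcal D[c_\mu]\rho+\Gamma_+\mathcal D[a]\rho+\Gamma\mathcal D[a^\dagger]\rho .\tag{6}
$$

The operators $L$, $H_A$ and $c_\mu$ act on the absorber and are otherwise arbitrary. The absorber may contain helper systems, such as filters or controllers. Since $L$ may be Hermitian, counter-rotating terms are included.

*Cooling bound.* Every steady state of Eq. (6) satisfies

$$
\boxed{\;\Gamma_c\le\beta\sqrt{\langle LL^\dagger\rangle},\qquad \beta=\frac{5\sqrt5}{3\pi}\approx1.186\;}\tag{7}
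$$

No parameter is assumed small. The bound also holds in a periodic steady state of periodically modulated $L$, $H_A$ and $c_\mu$, with $n$ and $\langle LL^\dagger\rangle$ averaged over a period.

The proof has two steps. Let $C(t)=e^{i\omega_mt}\langle[a(t),a^\dagger(0)]\rangle$ be the response function of the resonator. Appendix B shows that thermal noise enforces

$$
n\ge\Gamma x,\qquad x=\int_0^\infty|C(t)|^2dt ,\tag{8}
$$

however nonlinear the absorber is. Appendix C shows that a finite coupling limits how quickly $C$ can decay, so that $x\ge1/(\kappa+\beta\sqrt{\langle LL^\dagger\rangle})$.

*Saturating the bound.* Critical coupling falls short of Eq. (7) by the factor $\beta$. To close the gap, take an absorber with states $|0\rangle,\dots,|M\rangle$ and $L=G|0\rangle\langle1|$. The states $|2\rangle,\dots,|M\rangle$ do not couple to the resonator. Let $P=\sum_{j\ge1}|j\rangle\langle j|$ and choose

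$$
\begin{aligned}
H_A&=\omega_mP+\sum_{j=2}^Mb_j\big(|j\rangle\langle j-1|+\text{h.c.}\big),\qquad b_j=G\sqrt{\frac{5j(j+2)}{(2j+1)(2j+3)}},\\
c_j&=\sqrt\gamma\,|0\rangle\langle j|,\qquad j=1,\dots,M .
\end{aligned}\tag{9}
$$

This chain approximates a parabolic line shape for the phonon. For every $\delta>0$ there are values of $M$ and $\gamma/G$, depending only on $\delta$, such that

$$
n\le(1+\delta)\frac{\Gamma}{\beta G}\tag{10}
$$

whenever $\Gamma_+/G$ is small enough (Appendix D). The constant $\beta$ is therefore sharp.

## IV. Cooling with interacting atoms

For $N$ atoms with the Tavis-Cummings coupling,

$$
L=\sum_{i=1}^Ng_i\sigma_i,\qquad|g_i|=g .\tag{11}
$$

We absorb the phases of the $g_i$ into the $\sigma_i$, so that even and odd strain profiles are treated together. The number of excited atoms is $K=\sum_i\sigma_i^\dagger\sigma_i$.

### A. Weakly excited atoms

We have $[L,L^\dagger]\le Ng^2$, and the Cauchy-Schwarz inequality gives $L^\dagger L\le Ng^2K$. Equation (7) therefore implies

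$$
\Gamma_c\le\beta g\sqrt{N(1+\langle K\rangle)} .\tag{12}
$$

In the models of Ref. [6] the Hamiltonian conserves excitations, and the atoms decay through a matrix of rates $\gamma_{ij}$. If its smallest eigenvalue is $\gamma_{\rm sub}$, balancing the excitation flux gives $\langle K\rangle\le\Gamma/\gamma_{\rm sub}$. As long as this ratio stays bounded, no choice of interactions, detunings or dark states can beat the $\sqrt N$ law.

### B. Critical coupling with half-excited Dicke states

To do better, the atoms must hold many excitations. Let $|D_j\rangle$ be the symmetric Dicke state with $j$ excitations. Then

$$
L|D_{k+1}\rangle=G_k|D_k\rangle,\qquad G_k=g\sqrt{(k+1)(N-k)} .\tag{13}
$$

At $k=\lfloor N/2\rfloor$ this matrix element equals the operator norm, $\|L\|=g\sqrt{\lfloor(N+1)^2/4\rfloor}$.

A half-excited state emits phonons as readily as it absorbs them, so emission must be blocked. Following the idea of Ref. [14], we detune the unwanted transitions with an all-to-all two-body interaction,

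$$
H_A=\omega_mK+J\Theta,\qquad\Theta=(K-k)(K-k-1).\tag{14}
$$

The transition $j\to j+1$ has frequency $\omega_m+2J(j-k)$, so only $k\to k+1$ is resonant. We add the jumps

$$
\sqrt{\gamma_j}\,|D_{j-1}\rangle\langle D_j|\quad(j>k),\qquad\sqrt{\gamma_j}\,|D_{j+1}\rangle\langle D_j|\quad(j<k),\tag{15}
$$

with fixed positive rates. For $2J>\omega_m$, the state $|D_k\rangle$ has the lowest energy, and these are the downhill transitions induced by a cold collective reservoir. Atoms that start unexcited remain in the symmetric subspace.

As $J\to\infty$, the steady state in this subspace reduces to that of Sec. II, with $G=G_k$, $\gamma=\gamma_{k+1}$ and $\gamma_d=0$ (Appendix E). Choose $k=\lfloor N/2\rfloor$ and the critical rate $\gamma_{k+1}=2G_k$. Equation (4) gives

$$
n=\frac{\Gamma}{\|L\|}\left[1+O\!\left(\frac{\Gamma_+}{gN}\right)\right]\simeq\frac{2\Gamma}{gN}.\tag{16}
$$

The leading term is below $\Gamma/(g\sqrt N)$ for every $N\ge3$.

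### C. Optimal cooling

Let $n_{\min}(N)$ be the infimum of the steady-state phonon number over all $H_A$, $c_\mu$ and helper systems, with the coupling (11) fixed. Equation (7) gives, for every $N$,

$$
n_{\min}(N)\ge\frac{\Gamma}{\kappa+\beta g(N+1)/2}.\tag{17}
$$

For the converse, we embed the chain (9) in the atoms. Take $|0\rangle=|D_k\rangle$ and $|1\rangle=|D_{k+1}\rangle$, with $k=\lfloor N/2\rfloor$. Let $|2\rangle,\dots,|M\rangle$ be orthonormal states with $k+1$ excitations that are orthogonal to $|1\rangle$. They exist for any fixed $M$ once $N$ is large. Finally, reset all other atomic states to $|0\rangle$ at a rate $\lambda$.

As $\lambda\to\infty$, this scheme realizes the chain with $G=\|L\|$ (Appendix E). Since $\|L\|\simeq gN/2$, Eq. (10) applies for any $\delta$ once $N$ is large enough. Combined with Eq. (17), this proves our main result. For fixed $g$, $\kappa$ and $n_{th}$,

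$$
\boxed{\;\lim_{N\to\infty}N\,n_{\min}(N)=\frac{6\pi}{5\sqrt5}\,\frac{\kappa n_{th}}{g}\approx1.686\,\frac{\kappa n_{th}}{g}\;}\tag{18}
$$

The limit is attained with time-independent dynamics and no helper systems. Periodic driving cannot lower the time average below it.

## V. Discussion

### A. Entanglement properties

Reference [6] argued qualitatively that entanglement underlies collective cooling. The connection can be made quantitative. A state has entanglement depth at most $d$ if it is a mixture of pure states, each of which factorizes into blocks containing at most $d$ atoms. The resonator and any helpers may belong to any block. If the joint steady state has this form, then (Appendix F)

$$
\Gamma_c\le g\sqrt{8N(d+2)(2n+1)} .\tag{19}
$$

In the ground-state regime, a bounded depth thus allows only $\Gamma_c=O(g\sqrt N)$. Every scheme with $n=O(1/N)$ has a depth proportional to $N$. The situation parallels that in quantum metrology [18].

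### B. Effect of local decay

Suppose that the dissipator must contain the independent decay $\gamma_0\sum_i\mathcal D[\sigma_i]$. In the Dicke model of Ref. [6], $\gamma_0$ is the subradiant rate. Whatever else acts on the atoms,

$$
\Gamma_c\le\frac{4Ng^2}{\gamma_0}(n+1).\tag{20}
$$

This still permits $1/N$ scaling, and a suitable Dicke transition with a fast reset achieves it. With $n_{\min}$ now restricted to schemes that contain this decay,

$$
\max\left\{\frac{6\pi}{5\sqrt5},\frac{\gamma_0}{4g}\right\}\le\liminf_{N\to\infty}\frac{gNn_{\min}}{\Gamma}\le\limsup_{N\to\infty}\frac{gNn_{\min}}{\Gamma}\le2+\frac{\gamma_0}{2g}.\tag{21}
$$

Both statements are proved in Appendix F. The two ends of Eq. (21) differ by a factor below $3.2$ for every $\gamma_0/g$, including the regime $\gamma_0\gg g$ of solid-state defects.

### C. Pulsed cooling

A timed swap can take the phonon number briefly below its steady-state value [9,19]. The possible gain is small. Allow arbitrary time dependence with $\|L(t)\|\le G$, and any initial state with finite moments. For all $t\ge\pi/2G$ (Appendix G),

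$$
n(t)\ge\frac{\Gamma}{1+\pi\Gamma/2G}\int_0^1\frac{y^2\,dy}{G\sqrt{1-y^2}+\Gamma_+y/2}.\tag{22}
$$

As $\Gamma_+/G\to0$, the right side is asymptotic to $\pi\Gamma/4G$. This is the low-temperature value conjectured in Ref. [9], where the norm of the whole interaction is bounded instead.

For $N$ atoms, Eq. (22) gives $n(t)\ge[\pi/2-o(1)]\,\Gamma/(gN)$, which is only 7% below Eq. (18). The $1/N^2$ residual of Ref. [8] is derived for a single swap without heating, so it does not conflict with this bound.

### D. Practical implementations

Our results concern the master equation (6), in which the absorber does not modify the mechanical bath, as in Ref. [6]. Physically, Eq. (18) describes the window $\Gamma_+\ll gN\ll\omega_m$.

The constructions are demanding. The scheme of Sec. IV B needs a strong all-to-all interaction and a reservoir that resolves the Dicke transitions. Second-order perturbation theory suggests an extra occupation of order $(gN/J)^2$ at finite $J$. This is only an estimate: we prove convergence as $J\to\infty$ at each $N$, but not its rate. The optimal constant in Eq. (18) and the upper bound in Eq. (21) use a fast many-body reset. The lower bounds on $n$ do not depend on any of these resources.

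## VI. Conclusion

The steady-state cooling rate of a linearly coupled resonator is at most $\frac{5\sqrt5}{3\pi}\sqrt{\langle LL^\dagger\rangle}$, and this constant is sharp. For $N$ atoms, the lowest phonon number is asymptotically $1.686\,\kappa n_{th}/(gN)$, compared with $\kappa n_{th}/(g\sqrt N)$ for critical coupling to a singly excited dark state. Reaching this scaling requires many excited atoms and extensive entanglement. The sharp constant under local decay and the optimum at a bounded interaction strength remain open.

## Appendix A: Moment equations

*Finite moments.* For each integer $m\ge1$, Eq. (6) gives

$$
\partial_t\langle(a^\dagger a)^m\rangle\le-m\kappa\langle(a^\dagger a)^m\rangle+\text{const}\cdot\langle(a^\dagger a+1)^{m-1/2}\rangle .
$$

The constant depends only on $m$, $\kappa$, $n_{th}$ and $\|L\|$. Steady states therefore exist, and their phonon moments are bounded uniformly in $H_A$ and $c_\mu$. This justifies the use of the unbounded operators $a$ and $a^\dagger$ below.

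*Flux balance.* We treat Eqs. (2) and (9) together, the former having $M=1$. The Hamiltonian and the dephasing conserve $\mathcal N=a^\dagger a+P$. Stationarity of $\langle\mathcal N\rangle$ gives

$$
I\equiv\kappa(n_{th}-n)=\Gamma_cn=\gamma\langle P\rangle .\tag{A1}
$$

Let $w=\langle a^\dagger aP\rangle$. Stationarity of $\langle\mathcal N(\mathcal N-1)\rangle$ gives

$$
0=-\gamma w+\Gamma(2n+\langle P\rangle)-\kappa\langle a^\dagger a(\mathcal N-1)\rangle .
$$

Since $a^\dagger a(\mathcal N-1)\ge0$,

$$
0\le w\le\frac\Gamma\gamma\left(2n+\frac I\gamma\right).\tag{A2}
$$

*One transition.* For $M=1$, stationarity of $\langle a^\dagger\sigma\rangle$ and $\langle P\rangle$ gives

$$
\tfrac12(\gamma+\gamma_d+\kappa)\langle a^\dagger\sigma\rangle=-iG(n-\langle P\rangle-2w),\qquad I=-2G\,\mathrm{Im}\langle a^\dagger\sigma\rangle .
$$

Hence $n=I\tau+2w$. Inserting the two sides of Eq. (A2) proves Eq. (4).

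## Appendix B: Response of the resonator

Let $s=\kappa/2$. For any operator $A$, write $A_t=e^{i\omega_mt}e^{\mathcal L^\dagger t}A$, where $\mathcal L^\dagger$ is the Heisenberg generator. Averages are taken in the steady state, so $\langle\mathcal L^\dagger A\rangle=0$. We use the product rule [20]

$$
\mathcal L^\dagger(AB)=(\mathcal L^\dagger A)B+A\,\mathcal L^\dagger B+\sum_c[c^\dagger,A][B,c],\tag{B1}
$$

where $c$ runs over $\sqrt{\Gamma_+}\,a$, $\sqrt\Gamma\,a^\dagger$ and the $c_\mu$.

Apply this rule to $A_t^\dagger A_t$ and $A_tA_t^\dagger$, take averages, and use $\langle B^\dagger B\rangle\ge|\langle B\rangle|^2$. The result is

$$
-\partial_t\langle A_t^\dagger A_t\rangle\ge\sum_c|\langle[A_t,c]\rangle|^2,\qquad-\partial_t\langle A_tA_t^\dagger\rangle\ge\sum_c|\langle[A_t,c^\dagger]\rangle|^2 .\tag{B2}
$$

The response function is $C(t)=\langle[a_t,a^\dagger]\rangle$. In the first inequality, set $A=a$, keep only $c=\sqrt\Gamma a^\dagger$, and integrate over $t$. This proves Eq. (8).

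Next, $\mathcal L^\dagger a=-(i\omega_m+s)a-iL$, so $\dot a_t=-sa_t-iL_t$. Equation (B1) also gives

$$
\mathcal L^\dagger[A,a^\dagger]=[\mathcal L^\dagger A,a^\dagger]+(i\omega_m+s)[A,a^\dagger]+i[A,L^\dagger].
$$

Averaging this identity with $A=a_t$, and then differentiating once more, we obtain

$$
v\equiv\dot C+sC=-i\langle[a_t,L^\dagger]\rangle,\qquad\dot v+sv=-\langle[L_t,L^\dagger]\rangle,\tag{B3}
$$

with $C(0)=1$ and $v(0)=0$.

By Eq. (B2), the map $A\mapsto A_t$ is a contraction semigroup for each of the seminorms $\langle A^\dagger A\rangle^{1/2}$ and $\langle AA^\dagger\rangle^{1/2}$. Its diagonal matrix elements therefore extend to positive-definite functions of $t$. By Bochner's theorem,

$$
\langle L_tL^\dagger\rangle=\int e^{-iEt}d\mu_+(E),\qquad\langle L^\dagger L_t\rangle=\int e^{-iEt}d\mu_-(E),\tag{B4}
$$

where the noise spectra $\mu_\pm$ are positive measures and $\mu_+$ has mass $\langle LL^\dagger\rangle$.

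*Periodic control.* Regard operators as periodic functions of the drive time $t'$. Replace $\mathcal L^\dagger$ by $\mathcal L^\dagger(t')+\partial_{t'}$, and include the average over one period in $\langle\cdot\rangle$. Then $\langle\mathcal L^\dagger A\rangle=0$ still holds. The added term obeys the Leibniz rule and annihilates $a$ and $a^\dagger$, so all equations of this appendix are unchanged.

## Appendix C: Proof of Eq. (7)

In this appendix $G^2=\langle LL^\dagger\rangle$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. By Eqs. (3) and (8), it suffices to prove $x\ge1/(\kappa+\beta G)$.

Let $q$ be a real integrable function with $q,\dot q,\ddot q\in L^2(0,\infty)$. Suppose its cosine transform $\hat q(E)=\int_0^\infty q(t)\cos Et\,dt$ satisfies $0\le\hat q\le\hat q_{\max}$. Define

$$
p=sq-\dot q,\qquad\psi=sp-\dot p .
$$

Multiply the second of Eqs. (B3) by $q$ and integrate by parts twice. The boundary terms at infinity vanish because $C$ and $v$ are bounded. Using Eq. (B4),

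$$
\mathrm{Re}\int_0^\infty\psi C\,dt=p(0)-\int\hat q\,d\mu_++\int\hat q\,d\mu_-\ge p(0)-G^2\hat q_{\max}.
$$

When the right side is positive, the Cauchy-Schwarz inequality gives

$$
x\ge\frac{[p(0)-G^2\hat q_{\max}]^2}{\|\psi\|^2}.\tag{C1}
$$

*Case $\kappa\le2\sqrt5G$.* Put $\Omega=\sqrt5G$ and $\epsilon=s/\Omega\le1$. Choose $\hat q(E)=\min(\Omega^{-2},E^{-2})$. Inverting the cosine transform gives $q(t)=O(t^{-2})$ and

$$
q(0)=\frac4{\pi\Omega},\qquad\dot q(0)=-1,\qquad\ddot q(t)=\frac2\pi\int_0^\Omega\left(1-\frac{E^2}{\Omega^2}\right)\cos Et\,dE .
$$

Parseval's identity gives

$$
\|q\|^2=\frac8{3\pi\Omega^3},\qquad\|\dot q\|^2=\frac8{3\pi\Omega},\qquad\|\ddot q\|^2=\frac{16\Omega}{15\pi}.
$$

We have $p(0)=1+4\epsilon/\pi$, so the numerator of Eq. (C1) is $\frac{16}{25}(1+5\epsilon/\pi)^2$.

For the denominator, apply $\|sf-\dot f\|^2=s^2\|f\|^2+\|\dot f\|^2+sf(0)^2$ to $f=p$, $q$ and $\dot q$:

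$$
\begin{aligned}
\|\psi\|^2&=\|\ddot q\|^2+2s^2\|\dot q\|^2+s^4\|q\|^2+s\,[1+p(0)^2]+s^3q(0)^2\\
&=\Omega\left[\frac{16}{15\pi}+2\epsilon+\frac{40}{3\pi}\epsilon^2+\frac{32}{\pi^2}\epsilon^3+\frac8{3\pi}\epsilon^4\right].
\end{aligned}
$$

Since $\kappa+\beta G=\Omega\,(2\epsilon+\frac5{3\pi})$, the claim follows if the following difference is nonnegative:

$$
\begin{aligned}
&\frac{16}{25}\left(1+\frac{5\epsilon}\pi\right)^2\left(2\epsilon+\frac5{3\pi}\right)-\frac{\|\psi\|^2}\Omega\\
&\qquad=\left(\frac{32}{3\pi^2}-\frac{18}{25}\right)\epsilon+\left(\frac{80}{3\pi^3}-\frac8{15\pi}\right)\epsilon^2-\frac8{3\pi}\epsilon^4 .
\end{aligned}
$$

It is at least $0.36\epsilon+0.69\epsilon^2-0.85\epsilon^4$, which is nonnegative for $0\le\epsilon\le1$.

*Case $\kappa>2\sqrt5G$.* Choose $q=e^{-st}$. Then $p(0)=\kappa$, $\hat q_{\max}=2/\kappa$ and $\|\psi\|^2=\kappa^3$. With $y=G/\kappa<1/(2\sqrt5)$, Eq. (C1) gives

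$$
\kappa x\ge(1-2y^2)^2\ge1-4y^2\ge\frac1{1+\beta y}.
$$

The last step holds because $4y+4\beta y^2\le2/\sqrt5+\beta/5<\beta$. This completes the proof.

## Appendix D: Theory for the chain absorber

Let $z_0=a$, $z_j=|0\rangle\langle j|$ and $R_{jl}=\langle z_l^\dagger z_j\rangle$. Let $\mathsf h$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $b_1=G,b_2,\dots,b_M$. Define $\mathsf D=i\mathsf h+\frac12\mathrm{diag}(\kappa,\gamma,\dots,\gamma)$. The exact steady-state equations are

$$
\mathsf DR+R\mathsf D^\dagger=\Gamma e_0e_0^\dagger+\Delta,\tag{D1}
$$

where $e_0$ is the basis vector of the resonator. The matrix $\Delta$ accounts for saturation of the absorber. Its only nonzero entries are

$$
\Delta_{j0}=\Delta_{0j}^*=iG\big\langle a^\dagger a\,(|1\rangle\langle j|+\delta_{j1}P)\big\rangle,\qquad j\ge1 .
$$

The Cauchy-Schwarz inequality gives $\sum_j|\langle a^\dagger a\,|1\rangle\langle j|\,\rangle|^2\le w^2$, so $\|\Delta\|\le2Gw$.

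All eigenvalues of $\mathsf D$ have positive real part, even at $\kappa=0$. Otherwise $e_0$ would have to be an eigenvector, which $G\neq0$ excludes. Solving Eq. (D1) therefore gives

$$
n\le\Gamma T+\xi w,\qquad T=\int_0^\infty|A(t)|^2dt,\qquad\xi=2G\int_0^\infty\|e^{-\mathsf Dt}\|^2dt,
$$

where $A(t)=e_0^\dagger e^{-\mathsf Dt}e_0$. Using Eq. (A2) and $I\le\Gamma$,

$$
n\,(1-2\xi\Gamma/\gamma)\le\Gamma T+\xi\Gamma^2/\gamma^2 .\tag{D2}
$$

The numbers $GT$ and $\xi$ depend only on $M$, $\gamma/G$ and $\kappa/G$, and are continuous at $\kappa=0$. It remains to bound $T$ at $\kappa=0$.

The $b_j$ are the recurrence coefficients of the orthonormal Gegenbauer polynomials for the probability density

$$
\varrho(E)=\frac3{4\Omega}\left(1-\frac{E^2}{\Omega^2}\right),\qquad|E|\le\Omega=\sqrt5G .
$$

The truncated matrices are uniformly bounded and converge strongly to the infinite one. Hence $A_M(t)=e_0^\dagger e^{-i\mathsf ht}e_0$ converges pointwise, as $M\to\infty$, to

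$$
A_\infty(t)=\int\varrho(E)e^{-iEt}dE=\frac{3(\sin\Omega t-\Omega t\cos\Omega t)}{(\Omega t)^3}.
$$

This function is integrable on $(0,\infty)$, and $\|A_\infty\|_2^2=\pi\int\varrho^2dE=1/(\beta G)$.

Put $B(t)=e^{-\gamma t/2}A_M(t)$. At $\kappa=0$, Duhamel's formula reads $A=B+\frac\gamma2B*A$, where $*$ denotes convolution. Fix $\gamma<2/\|A_\infty\|_1$. Young's inequality and dominated convergence give

$$
\limsup_{M\to\infty}T\le\limsup_{M\to\infty}\frac{\|B\|_2^2}{(1-\frac\gamma2\|B\|_1)^2}\le\frac1{\beta G\,(1-\frac\gamma2\|A_\infty\|_1)^2}.
$$

Choose first $\gamma/G$ small, then $M$ large, and then $\Gamma_+/G$ small. Equation (D2) gives Eq. (10).

## Appendix E: Reduction to the working states

We use a steady-state form of the Zeno limit [21]. Let $\mathcal L=\mathcal L_1+\lambda\mathcal L_0$, where $\mathcal L_0$ is a Lindblad generator on the atoms alone. Let $\mathcal P$ be the long-time average of $e^{\mathcal L_0t}$, so that $\mathcal P\mathcal L_0=0$.

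By the uniform moment bounds of Appendix A, any sequence of steady states $\rho_\lambda$ with $\lambda\to\infty$ has a subsequence that converges in trace norm, together with all its moments. Call the limit $\rho$. Stationarity gives $\mathcal L_0\rho_\lambda=-\mathcal L_1\rho_\lambda/\lambda$ and $\mathcal P\mathcal L_1\rho_\lambda=0$. Hence

$$
\mathcal P\rho=\rho,\qquad\mathcal P\mathcal L_1\rho=0 .\tag{E1}
$$

Any bound on $n$ that holds for all such $\rho$ therefore holds in the limit $\lambda\to\infty$.

*Strong interaction.* In Sec. IV B, $\lambda=J$ and $\mathcal L_0=-i[\Theta,\cdot\,]$. The map $\mathcal P$ removes coherences between different eigenspaces of $\Theta$. The only adjacent Dicke states with equal $\Theta$ are $|D_k\rangle$ and $|D_{k+1}\rangle$. In Eq. (E1), $L$ is thus replaced by $G_k|D_k\rangle\langle D_{k+1}|$, while the dissipators (15) are unchanged.

The reduced Hamiltonian conserves $\Theta$. No jump raises $\Theta$, and the jump out of any state outside this pair lowers it strictly. Stationarity of $\langle\Theta\rangle$ therefore confines $\rho$ to the pair, where Eq. (E1) is the steady-state form of Eq. (2).

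*Fast reset.* In Sec. IV C, let $\Pi$ project onto $|0\rangle,\dots,|M\rangle$ and let $Q=1-\Pi$. The reset is $\mathcal L_0=\sum_e\mathcal D[|0\rangle\langle e|]$, summed over an orthonormal basis of the range of $Q$. Then

$$
\mathcal P\rho=\Pi\rho\Pi+\mathrm{tr}_A(Q\rho Q)\otimes|0\rangle\langle0| ,\tag{E2}
$$

where $\mathrm{tr}_A$ is the trace over the atoms. Equation (E1) confines $\rho$ to the range of $\Pi$ and replaces $L$ by $\Pi L\Pi$. Since $L$ lowers $K$ by one and $L^\dagger|0\rangle=G_k|1\rangle$, we have $\Pi L\Pi=G_k|0\rangle\langle1|$. This is the chain absorber.

## Appendix F: Entanglement depth and local decay

*Proof of Eq. (19).* Write the steady state as a mixture of pure states with blocks of $d_B\le d$ atoms. In each pure state, let $\delta L$ be $L$ minus its mean. Variances add over blocks. The block operator $L_B$ obeys

$$
\{L_B,L_B^\dagger\}=2g^2(S_x^2+S_y^2)\le g^2d_B(d_B+2)/2,
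$$

where $\mathbf S$ is the collective spin of the block. Hence $\langle\{\delta L,\delta L^\dagger\}\rangle\le g^2N(d+2)/2$ in each pure state.

In Eq. (B3) we may replace $L$ by $\delta L$, separately in each pure state. Equation (B2) gives $\langle\{a_t,a_t^\dagger\}\rangle\le2n+1$. The Cauchy-Schwarz inequality, applied within each state and then across the mixture, yields

$$
|v(t)|\le V\equiv g\sqrt{N(d+2)(2n+1)/2}.
$$

Integrating $v=\dot C+sC$ against $e^{-\nu t}$ gives $(\nu+s)\sqrt{x/2\nu}\ge1-V/\nu$. The choice $\nu=s+2V$ gives $x\ge1/(\kappa+4V)$. By Eq. (8), $\Gamma_c\le4V$, which is Eq. (19).

*Proof of Eq. (20).* We may assume $n<n_{th}$, since otherwise $\Gamma_c\le0$. Equation (8) then gives $\kappa x<1$ and $\Gamma_c\le(1-\kappa x)/x$.

In the second of Eqs. (B2), set $A=a$ and keep the jumps $\sqrt{\Gamma_+}a$ and $\sqrt{\gamma_0}\sigma_i$. Since $|v|^2\le Ng^2\sum_i|\langle[a_t,\sigma_i^\dagger]\rangle|^2$, integration gives

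$$
n+1\ge\Gamma_+x+\frac{\gamma_0}{Ng^2}\|v\|_2^2 .
$$

Also $2\,\mathrm{Re}\int_0^\infty C^*v\,dt=\kappa x-1$, so $\|v\|_2^2\ge(1-\kappa x)^2/4x$. Using $\Gamma_+\ge\kappa(n+1)$,

$$
(n+1)(1-\kappa x)\ge\frac{\gamma_0(1-\kappa x)^2}{4Ng^2x}.
$$

Dividing by $1-\kappa x$ proves Eq. (20).

*Proof of Eq. (21).* Use the fast reset with $M=1$. Under Eq. (E2), every local jump from $|D_k\rangle$ or $|D_{k+1}\rangle$ ends in $|0\rangle$. Cross terms vanish because the two states have different excitation numbers. The total jump rates are $k\gamma_0$ and $(k+1)\gamma_0$, so on the working states

$$
\mathcal P\sum_i\mathcal D[\sigma_i]\rho=k\,\mathcal D[|0\rangle\langle0|]\rho+(k+1)\,\mathcal D[|0\rangle\langle1|]\rho .
$$

Put $r=\gamma_0/g$, $\eta=\min(1/2,1/r)$ and $k=\lfloor\eta N\rfloor-1$. Then $(k+1)\gamma_0\le gN$, and we add decay from $|1\rangle$ to $|0\rangle$ to make the total rate $\gamma=gN$. Equation (4) applies with $G=G_k$ and $\gamma_d=k\gamma_0$. As $N\to\infty$,

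$$
\frac{gNn}\Gamma\to1+\frac{1+\eta r}{4\eta(1-\eta)}=
\begin{cases}2+r/2,&r\le2,\\[2pt]1+\dfrac r2+\dfrac r{2(r-1)},&r>2.\end{cases}
$$

Both values are at most $2+r/2$, which proves the upper bound. In particular $n_{\min}\to0$, so Eqs. (17) and (20) give the lower bound.

## Appendix G: Arbitrary time dependence

We adapt the Mandelstam-Tamm argument [22], working in the frame rotating at $\omega_m$. Let $C(t,t')=\langle[a(t),a^\dagger(t')]\rangle$. Propagate $a$ backward from time $t$ to time $t'$, and call the result $X$. Equation (B1) gives $\partial_{t'}\langle X^\dagger X\rangle\ge\Gamma|C(t,t')|^2$, so

$$
n(t)\ge\Gamma\int_0^t|C(t,t')|^2dt' .\tag{G1}
$$

Purify the state and dilate the evolution, so that two-time correlations are inner products of vectors built on a state $|\Psi\rangle$. Define

$$
u_t=\frac{a^\dagger(t)|\Psi\rangle}{\sqrt{1+n(t)}},\qquad\ell=iL^\dagger(t)|\Psi\rangle,\qquad y=\mathrm{Re}\langle u_t|u_{t'}\rangle .
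$$

The $u_t$ are unit vectors and $\|\ell\|\le G$. The equations of motion for $\langle a(t)a^\dagger(t')\rangle$ and $n(t)$ give, while $y\ge0$,

$$
\partial_ty=\frac{\mathrm{Re}\langle\ell|u_{t'}-yu_t\rangle}{\sqrt{1+n(t)}}-\frac{\Gamma_+y}{2[1+n(t)]}\ge-G\sqrt{1-y^2}-\frac{\Gamma_+}2y .
$$

Hence $y\ge y_0(t-t')$, where $y_0$ solves the corresponding equality with $y_0(0)=1$. This holds until $y_0$ reaches zero, at a time $t_0\le\pi/2G$.

Since $|\langle a^\dagger(t')a(t)\rangle|\le\sqrt{n(t)n(t')}$,

$$
|C|\ge y\sqrt{1+n(t)}\sqrt{1+n(t')}-\sqrt{n(t)n(t')}.
$$

When $y^2>n(t)$, minimizing over $n(t')$ gives $|C|^2\ge y^2[1+n(t)]-n(t)$. In all cases, therefore, $|C|^2\ge y_0^2-n(t)$ for $t-t'\le t_0$. Equation (G1) becomes

$$
n(t)\,(1+\Gamma t_0)\ge\Gamma\int_0^{t_0}y_0(t'')^2\,dt'' .
$$

Changing the integration variable to $y_0$ proves Eq. (22).

## References

1. A. D. O'Connell *et al.*, Nature **464**, 697 (2010).
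2. M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
3. P. Rabl *et al.*, Phys. Rev. B **79**, 041302(R) (2009).
4. E. R. MacQuarrie, M. Otten, S. K. Gray, and G. D. Fuchs, Nat. Commun. **8**, 14358 (2017).
5. K. Xia and J. Evers, "Collectivity-assisted ground state cooling of a nanomechanical resonator," arXiv:0912.1990.
6. C. L. Cortes, M. Otten, and S. K. Gray, "Ground-state cooling enabled by critical coupling and dark entangled states," arXiv:2001.01318.
7. M. M. Khan *et al.*, "Many-body effects in dark-state laser cooling," arXiv:2601.09180.
8. I. Vybornyi *et al.*, "Collective enhancement in sideband cooling of ion crystals," arXiv:2606.21374.
9. X. Wang, S. Vinjanampathy, F. W. Strauch, and K. Jacobs, Phys. Rev. Lett. **110**, 157207 (2013); arXiv:1205.3456.
10. K. Jacobs, "Twenty open problems in quantum control," arXiv:1304.0819, Problem 8.
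11. K. Kobayashi and N. Yamamoto, "Control limit on quantum state preparation under decoherence," arXiv:1905.12250.
12. H. Odajima, R. Honma, A. Dechant, and T. Van Vu, "Fundamental limit on cooling underdamped particles," arXiv:2612.38915.
13. R. H. Dicke, Phys. Rev. **93**, 99 (1954).
14. K. D. B. Higgins, S. C. Benjamin, T. M. Stace, G. J. Milburn, B. W. Lovett, and E. M. Gauger, Nat. Commun. **5**, 4705 (2014).
15. M. Kloc, K. Meier, K. Hadjikyriakos, and G. Schaller, "Superradiant many-qubit absorption refrigerator," arXiv:2106.04164.
16. S. Kamimura, H. Hakoshima, Y. Matsuzaki, K. Yoshida, and Y. Tokura, Phys. Rev. Lett. **128**, 180602 (2022).
17. E. A. Gislason, N. H. Sabelli, and J. W. Wood, Phys. Rev. A **31**, 2078 (1985).
18. P. Hyllus *et al.*, Phys. Rev. A **85**, 022321 (2012); G. Tóth, Phys. Rev. A **85**, 022322 (2012).
19. Y.-C. Liu, Y.-F. Xiao, X. Luan, and C. W. Wong, Phys. Rev. Lett. **110**, 153606 (2013).
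20. G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).
21. D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Quantum **3**, 152 (2019).
22. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
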